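\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Ra}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\sc Almost global Strichartz estimates on manifolds with expanding ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schr\"odinger group is shown to satisfy lossless Strichartz estimates, away from the trapped set, on manifolds whose ends are convex and have controlled curvature. No asymptotic model and no sign of the curvature are required, and the ends may grow at any rate from conic to hyperbolic. At frequency $\lambda$ the estimates hold up to time $\lambda^N$ for every $N$, and this time scale is optimal.
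\end{abstract}

\section{The results}

Throughout, $(\M,G)$ is a complete Riemannian manifold without boundary, of dimension $n\ge2$, and $\Delta$ is its Laplace--Beltrami operator. Lebesgue spaces refer to the Riemannian measure, and $\|\cdot\|$ is the $L^2$ norm. A pair $(p,q)$ is admissible if
\begin{equation}\label{adm}
\frac2p+\frac nq=\frac n2,\qquad p\ge2,\quad q<\infty .
\end{equation}
We study lossless Strichartz estimates of the form
\begin{equation}\label{local}
\|(1-\chi)e^{it\Delta}u_0\|_{L^p([0,1];L^q)}\lesssim\|u_0\|,\qquad \chi\in C_0^\infty(\M).
\end{equation}

We first recall what is known. On $\Ra^n$ one can take $\chi=0$ and all times \cite{KT}. Trapped geodesics may force a loss of derivatives \cite{BGT}, which is the reason for the cutoff. After the work \cite{ST,HTW} on non trapping metrics, (\ref{local}) was obtained under arbitrary trapping, with $\chi=1$ on a large compact set, by Bouclet--Tzvetkov \cite{BT} for asymptotically Euclidean ends and by Mizutani \cite{Mi} for asymptotically conic ones. Global in time versions are in \cite{HZ,BM}.

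Our starting point is the theorem of Bouclet \cite[Theorem 1.2]{Bo}. It gives (\ref{local}), with such a cutoff, on asymptotically hyperbolic manifolds, where near infinity
\begin{equation}\label{AH}
G=dr^2+e^{2r}g(r),\qquad \partial_r^j(g(r)-g)=O(r^{-\tau-j})\ \text{ in }C^\infty,\quad j\ge0,
\end{equation}
for some $\tau>0$ and some fixed metric $g$ on a closed manifold. Since then, global in time estimates have been proved on $\mathbb H^n$ \cite{AP,IS}, on non trapping conformally compact asymptotically hyperbolic manifolds under a spectral assumption \cite{Ch}, and under a pressure condition on convex cocompact hyperbolic manifolds \cite{BGH}. On negatively curved asymptotically hyperbolic surfaces no cutoff and no pressure condition are needed \cite{HSTZ,Wa,Zh}. In these settings it is also known how to shrink $\chi$ to a neighborhood of the trapped set; see \cite{BGH,Zh}.

All these results assume that the metric converges to a conic or a hyperbolic model. Other rates of growth were treated by Banica--Duyckaerts \cite{BD}, for radial solutions on rotationally symmetric manifolds. Without a model at infinity, the best result we know is due to Huang--Sogge--Tao--Zhang \cite{HSTZ}. For nonpositive curvature and bounded geometry, it gives lossless estimates at frequency $\lambda$ up to time $\lambda^{-1}\log\lambda$.

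The aim of this paper is to replace the model by a convexity condition, of a kind familiar in the $L^2$ theory \cite{CV,ItSk}, and to find the longest time interval on which the estimates then hold.

\begin{defi}[Expanding ends]\label{def}
$(\M,G)$ has expanding ends if there are a smooth function $r$ tending to $+\infty$ at infinity and a closed manifold $S$ such that $\{r>R_0\}$ is isometric to $\big((R_0,\infty)_r\times S,\ dr^2+G_r\big)$, and a smooth function $\kappa>0$ on $\M$ such that, for $r>R_0$,
\begin{gather}
\tfrac12\partial_rG_r\ge\kappa\,G_r,\label{H1}\\
|\nabla^j\Rm|\le C_j\kappa^{j+2},\qquad|\nabla^j\kappa|\le C_j\kappa^{j+1}\qquad(j\ge0),\label{H2}\\
\kappa\le C,\label{H3}\\
\partial_r\kappa+\kappa^2\ge-m(r)\kappa .\label{H4}
\end{gather}
Here $\Rm$ is the curvature tensor and $m\ge0$ is continuous and integrable.
\end{defi}

Thus $\kappa$ bounds the principal curvatures of the level sets of $r$ from below, and the geometry is controlled at the scale $1/\kappa$. The last two conditions say that the growth is at most exponential and at least conic. They are automatic when $\kappa$ is constant. Note that $\kappa$ may depend on the angular variable.

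Let $\mathcal T\subset\M$ be the union of all bounded complete geodesics. This is a compact set, on which we make no assumption. Set $\Pi_\lambda=\mathbf 1_{[\lambda,\infty)}(\sqrt{-\Delta})$.

\begin{theo}\label{main}
Let $(\M,G)$ have expanding ends and let $\chi\in C_0^\infty(\M)$ equal $1$ near $\mathcal T$. Then (\ref{local}) holds for every admissible pair. Moreover, for every $N\ge0$ there is $C_N$ such that
\begin{equation}\label{long}
\|(1-\chi)e^{it\Delta}\Pi_\lambda u_0\|_{L^p([0,\lambda^N];L^q)}\le C_N\|u_0\|,\qquad\lambda\ge1,\quad u_0\in L^2 .
\end{equation}
If $\inf\kappa>0$, both estimates hold whenever $2\le p<\infty$, $2<q<\infty$ and $\frac2p+\frac nq\ge\frac n2$.
\end{theo}

The endpoint $p=2$, $n\ge3$, is included, and one can take $\chi=0$ if $\M$ is non trapping. The larger range in the last sentence is the one found on $\mathbb H^n$ in \cite{AP}. The following ends are expanding.
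\begin{enumerate}
\item $G=dr^2+e^{2r}g(r)$, where $g(r)$ is uniformly equivalent to a fixed metric, all $\partial_r^j(e^{-r}\partial_\theta)^\alpha g$ are bounded, and
\begin{equation}\label{onesided}
\partial_rg\ge-(2-\delta)g\quad\text{for some }\delta>0 .
\end{equation}
Take $\kappa=\delta/2$. This contains (\ref{AH}), but $g(r)$ need not converge. The curvature may change sign arbitrarily far out, as it does for $g(r)=e^{\sin(10r)/10}g$.
\item Any end with sectional curvature $\le-1$, all $\nabla^j\Rm$ bounded, and one convex level set of $r$. By Riccati comparison one can take $\kappa=1/2$.
\item $G=dr^2+w(r)^2g$ with $w'>0$, $w''\ge0$, and $\kappa=w'/w$ bounded with $|\kappa^{(j)}|\lesssim\kappa^{j+1}$. Examples are $w=r^a$ with $a\ge1$ and $w=\exp(r^b)$ with $0<b\le1$.
\item $G=dr^2+r^2g(r)$ with $g(r)$ as in (\ref{AH}). Take $\kappa=r^{-1}-Cr^{-1-\tau}$.
\end{enumerate}
In 1, 3 and 4, condition (\ref{H2}) holds because, around any point $y$, a linear dilation of the coordinates makes $\kappa(y)^2G$ uniformly elliptic and bounded in $C^\infty$.

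Our second result shows that the time scale is optimal and that the range of growth rates cannot be enlarged. Here ``fails'' means: fails for every $\chi\in C_0^\infty(\M)$ and every admissible pair with $p<\infty$.

\begin{theo}\label{sharp}
i) Suppose $T(\lambda)/\lambda^N\to\infty$ for all $N$. There is a manifold with expanding ends, with $\kappa=1/2$ and curvature tending to $-1$, on which (\ref{long}) fails when $\lambda^N$ is replaced by $T(\lambda)$.

ii) Suppose $\kappa(r)\to\infty$, however slowly, with $\kappa^{(j)}=o(\kappa^{j+1})$ for $j\ge1$. There is a metric satisfying (\ref{H1}), (\ref{H2}) and (\ref{H4}) for which (\ref{local}) fails.

iii) Let $n\ge3$ and $G=dr^2+w(r)^2g_{\mathbb S^{n-1}}$ near infinity. Then (\ref{local}) fails if $w=r^a$ with $0<a<1$. It also fails if $w=e^{r+\phi(r)}$, where $\phi$ is smooth and periodic and $\phi'\ge-1$, with equality on an interval. In particular $\delta=0$ is not allowed in (\ref{onesided}).
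\end{theo}

We do not settle how many derivatives are really needed in (\ref{H2}), nor whether (\ref{H4}) can be replaced by a lower bound $c/\kappa$ on the injectivity radius. The ends $w=r^a$ in iii) violate both (\ref{H2}) and (\ref{H4}).

\medskip

Here is an outline of the proof. As in \cite{Bo}, phase space is split into almost radial directions, outgoing or incoming, and intermediate ones. As in \cite{BT,Bo}, outgoing waves need only be followed forward in time. The intermediate directions are handled by an escape function, in the spirit of \cite{Doi}, and by the argument of Staffilani--Tataru \cite{ST}, both adapted to the scale $1/\kappa$.

The main difficulty lies in the outgoing directions. The Isozaki--Kitada parametrix of \cite{Bo} compares the flow with a free one at infinity, and here there is nothing to compare with. We follow instead the wave emitted by a point source. The expansion of the rays keeps the derivatives of the WKB coefficients under control, a mechanism used on logarithmic time scales in \cite{An,NZ}. The coefficients themselves grow along the rays, so the usual expansion is useless on the time scale (\ref{long}). We therefore expand the \emph{logarithm} of the amplitude, whose equation involves only its derivatives. A compactly supported amplitude is recovered as a difference of two exponentials, and its size is read off from the continuity equation.

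Section \ref{S2} reduces Theorem \ref{main} to three propositions. They are proved in Section \ref{S3} (geometry), Section \ref{S4} (dispersion) and Section \ref{S5} (smoothing). Theorem \ref{sharp} is proved in Section \ref{S6}.

\section{The strategy of the proof of Theorem \ref{main}}\label{S2}

\subsection{The setup}

After increasing $R_0$ we may assume that the product structure extends a little below $r=R_0$. By compactness, (\ref{H2}) and (\ref{H3}) hold on all of $\M$. The function $\ell=1/\kappa$ is Lipschitz and bounded from below. Hence, for $c_0$ small, $\kappa(y)/2\le\kappa\le2\kappa(y)$ on $B(y,c_0\ell(y))$. Condition (\ref{H1}) reads
\begin{equation}\label{hess}
\nabla^2r\ge\kappa\,(G-dr^2),\qquad r>R_0 .
\end{equation}
So $\ddot r\ge\kappa(1-\dot r^2)$ along unit speed geodesics, and every geodesic meeting $\{r>R_0\}$ is unbounded. This shows that $\mathcal T$ is compact.

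\begin{prop}\label{geom}
We have $|\nabla^jr|\lesssim\kappa^{j-1}$ for $j\ge1$. If $c_0$ is small, the injectivity radius at any point $y$ exceeds $c_0\ell(y)$.
\end{prop}

The proof is in Subsection \ref{S32}. In particular $\M$ has bounded geometry, so $H^1\subset L^q$ for all exponents $q$ in Theorem \ref{main}.

\subsection{Pseudo-differential operators and functional calculus}

Cover $\M$ by balls $B_\iota=B(y_\iota,c_0\ell(y_\iota)/4)$ whose halves still cover $\M$ and whose doubles have bounded overlap. Take a subordinate partition of unity $\varphi_\iota$ and cutoffs $\tilde\varphi_\iota\in C_0^\infty(2B_\iota)$ equal to $1$ on $\frac32B_\iota$, with $j$-th derivatives $O(\kappa^j)$. On $2B_\iota$ we use normal coordinates centered at $y_\iota$.

A function $a$ on $T^*\M$, possibly depending on a small parameter $h$, belongs to $\Sy$ if it is supported in a fixed region $C^{-1}\le|\xi|\le C$ and $|\partial_x^\alpha\partial_\xi^\beta a|\lesssim\kappa^{|\alpha|}$ in these charts. We put
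\[
\Op(a)=\sum_\iota(\varphi_\iota a)(x,hD)\,\tilde\varphi_\iota .
\]
After the dilation $x\mapsto\kappa(y_\iota)x$, the metrics $\kappa(y_\iota)^2G$, the transition maps, the cutoffs and the symbols form bounded families on a fixed ball. The semiclassical parameter becomes $h\kappa(y_\iota)\lesssim h$. The standard calculus \cite{Zw} therefore applies uniformly in $\iota$ and gives the facts below. We write $H$ for the Hamiltonian field of $|\xi|^2$, which maps $\Sy$ to $\kappa\Sy$, and $\Phi^T$ for its flow. The sign $\equiv$ denotes equality modulo $O(h^\infty)$ in $\mathcal L(L^2,H^1)$.

\begin{itemize}
\item[(P1)] $\Op(a)$ is uniformly bounded on $L^\infty$ and on each $\kappa^\alpha L^2$, and it is $O(h^{-n/2})$ from $L^2$ to $L^\infty$. On the support of its kernel, $\kappa(x)\approx\kappa(y)$.
\item[(P2)] There are $c_1,c_2,c_3\in\Sy$, supported respectively in $\supp a\cap\supp b$, $\supp a$ and $\supp da$, such that
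\begin{gather*}
\Op(a)\Op(b)\equiv\Op(ab+h\kappa c_1),\qquad\Op(a)^*\equiv\Op(\bar a+h\kappa c_2),\\
[\Delta,\Op(a)]\equiv\Op(ih^{-1}Ha+\kappa^2c_3).
\end{gather*}
If $b=1$ near $\supp a$, then $\Op(a)\Op(b)\equiv\Op(b)\Op(a)\equiv\Op(a)$. The same rules hold for symbols carrying a factor $\kappa^\alpha$, $\alpha\ge0$.
\item[(P3)] (Sharp G\aa rding inequality.) If $a\ge0$, then $\operatorname{Re}\langle\Op(\kappa a)f,f\rangle\ge-Ch\|\kappa f\|^2$.
\item[(P4)] If $\beta\in C_0^\infty(0,\infty)$, then $\beta(-h^2\Delta)\equiv\Op(a)$ for some $a\in\Sy$ supported in $\{|\xi|^2\in\supp\beta\}$. This follows from the local parametrices of the resolvent and the Helffer--Sj\"ostrand formula, as in \cite{BGT}.
\item[(P5)] (Egorov's theorem.) Fix $T$. If $a,b$ are compactly supported and $b=1$ near $\Phi^T(\supp a)$, then $\Op(a)e^{-iTh\Delta}(1-\Op(b))\equiv0$.
\end{itemize}

\subsection{Outgoing, incoming and intermediate areas}

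For $r>R_0$ let $\rho=\xi(\nabla r)/|\xi|$ and $\sigma=(1-\rho^2)^{1/2}$. Define
\begin{align*}
\Gamma^\pm(\epsilon)&=\{r>R_0,\ \pm\rho>0,\ \sigma<\epsilon\},\\
\Gamma_{\rm int}(\delta)&=\{r\ge R_0+\delta,\ \delta\le|\xi|\le1/\delta\}\cap\big(\{|\rho|\le1-\delta\}\cup\{r\le1/\delta\}\big).
\end{align*}
We call $b\in\Sy$ \emph{intermediate} if it is supported in the union of some $\Gamma_{\rm int}(\delta)$ and of a compact subset of $T^*(\M\setminus\mathcal T)\setminus0$, both independent of $h$.

\begin{prop}[Dispersion]\label{disp}
There is $\epsilon>0$ with the following property. Let $N\ge0$, $a\in\Sy$ and $A=\Op(a)$. For small $h$,
\[
\|Ae^{it\Delta}A^*\|_{L^1\to L^\infty}\lesssim|t|^{-n/2},\qquad0<|t|\le h^{-N},
\]
in each of the two cases:

a) $a$ is supported in $\{\ell\ge L\}$ and $|t|\le chL$, with $c>0$ small;

b) $a$ is supported in $\Gamma^+(\epsilon/2)$, or in $\Gamma^-(\epsilon/2)$.

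\noindent The constants are uniform in $L$ and for $a$ in bounded subsets of $\Sy$. If $\inf\kappa>0$, the exponent $n/2$ can be replaced by any $\alpha\ge n/2$.
\end{prop}

\begin{prop}[Smoothing]\label{smooth}
Let $b$ be intermediate, $\beta_1\in C_0^\infty(0,\infty)$ and $u(t)=e^{it\Delta}\beta_1(-h^2\Delta)u_0$. On any interval $I$ of length at most $h^{-N}$,
\[
\int_I\|\kappa^{1/2}\Op(b)u(t)\|^2dt\lesssim h\|u_0\|^2 .
\]
\end{prop}

\subsection{The main steps of the proof of Theorem \ref{main}}

We use the Keel--Tao theorem \cite{KT} in the following form. If $V(t)$, $t\in I$, is uniformly bounded on $L^2$ and $\|V(t)V(t')^*\|_{L^1\to L^\infty}\lesssim|t-t'|^{-\alpha}$, then $V$ maps $L^2$ to $L^p(I;L^q)$ whenever $\frac1p=\alpha(\frac12-\frac1q)$, $p\ge2$ and $q<\infty$. Admissible pairs correspond to $\alpha=n/2$, and the other pairs in Theorem \ref{main} to $\alpha>n/2$. The case $p=\infty$ is trivial, so let $p<\infty$.

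\medskip\noindent{\it Step 1: frequency localization.} It suffices to prove that, for $\beta\in C_0^\infty(0,\infty)$, small $h$ and $I=[0,h^{-N}]$,
\begin{equation}\label{block}
\|(1-\chi)\beta(-h^2\Delta)e^{it\Delta}u_0\|_{L^p(I;L^q)}\lesssim\|u_0\| .
\end{equation}
Indeed, put $\tau=1$ for (\ref{local}). For (\ref{long}), put $\tau=\lambda^N$ and replace $u_0$ by $\Pi_\lambda u_0$. Decompose $u_0$ into a low frequency part and blocks $u_i=\beta(-2^{-i}\Delta)u_0$. Bounded frequencies are present only when $\tau$ is bounded, and Sobolev embedding handles them.

Take a Schwartz function $\eta$ with $|\eta|\ge1$ on $[0,1]$ and compactly supported Fourier transform. For large $i$, the function $w_i=\eta(t/\tau)(1-\chi)e^{it\Delta}u_i$ has time frequencies of size $2^i$. The Littlewood--Paley inequality \emph{in the time variable} for $L^q$ valued functions \cite{BCP}, followed by Minkowski's inequality, gives
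\[
\Big\|\sum w_i\Big\|_{L^p(\Ra;L^q)}^2\lesssim\Big\|\Big(\sum|w_i|^2\Big)^{1/2}\Big\|^2_{L^p(\Ra;L^q)}\le\sum\|w_i\|^2_{L^p(\Ra;L^q)} .
\]
If $u_i\ne0$ and $h=2^{-i/2}$, then $\tau\lesssim h^{-N}$. So (\ref{block}), time translation and the decay of $\eta$ give $\|w_i\|_{L^pL^q}\lesssim\|u_i\|$, and the theorem follows.

\medskip\noindent{\it Step 2: almost radial directions.} Take $\beta_1=1$ on $\supp\beta$ and define $u$ as in Proposition \ref{smooth}. By (P4) and a partition of unity in $r$ and $\rho$,
\[
(1-\chi)\beta(-h^2\Delta)\equiv\Op(a^+)+\Op(a^-)+\Op(a^0),
\]
with $a^\pm\in\Sy$ supported in $\Gamma^\pm(\epsilon/2)$ and $a^0$ intermediate. We apply this to $u(t)$. Remainders are harmless, since $H^1\subset L^q$ and $|I|=h^{-N}$. The terms $\Op(a^\pm)u$ satisfy the required bound by Proposition \ref{disp} b) and the Keel--Tao theorem.

\medskip\noindent{\it Step 3: intermediate directions.} Let $\tau_j=h2^j$ and choose $J$ with $\tau_J\approx h^{-N}$. A dyadic partition in $\ell$ gives $a^0=\sum_{j=0}^Ja_j$, with $a_j$ bounded in $\Sy$, $\ell\approx2^j$ on $\supp a_j$ for $j<J$, and $\ell\gtrsim2^J$ on $\supp a_J$. The functions $v_j=\Op(a_j)u$ have supports with bounded overlap. As $p,q\ge2$,
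\[
\|\Op(a^0)u\|^2_{L^p(I;L^q)}\lesssim\sum_j\|v_j\|^2_{L^p(I;L^q)} .
\]
Proposition \ref{disp} a) applies directly to $v_J$, on a bounded number of subintervals of $I$.

For $j<J$, take $\tilde a_j$ bounded in $\Sy$, equal to $1$ near $\supp a_j$ and supported where $\ell\approx2^j$. By the same proposition, $\Op(\tilde a_j)e^{it\Delta}$ is uniformly bounded from $L^2$ to $L^p(I';L^q)$ when $|I'|\approx\tau_j$. We have $(\partial_t-i\Delta)v_j=-i[\Delta,\Op(a_j)]u$. Duhamel's formula, averaged over the initial time in $I'$, and the Cauchy--Schwarz inequality yield
\[
\|\Op(\tilde a_j)v_j\|^2_{L^p(I';L^q)}\lesssim\tau_j^{-1}\int_{I'}\Big(\|v_j\|^2+\|\tau_j[\Delta,\Op(a_j)]u\|^2\Big)dt .
\]
Let $b$ be an intermediate symbol equal to $1$ near $\supp a^0$. By (P2), both $\Op(a_j)$ and $\tau_j[\Delta,\Op(a_j)]$ are $\equiv\Op(c)\Op(b)$, with $c$ bounded in $\Sy$ and supported in $\supp a_j$. Sum over a partition of $I$ into intervals $I'$, using $p\ge2$ and (P1):
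\[
\|v_j\|^2_{L^p(I;L^q)}\lesssim h^{-1}\int_I\|\mathbf 1_{\{\ell\approx2^j\}}\kappa^{1/2}\Op(b)u\|^2dt+O(h^\infty)\|u_0\|^2 .
\]
Since $J=O(|\log h|)$, Proposition \ref{smooth} bounds the sum over $j$ by $C\|u_0\|^2$. This proves (\ref{block}) and Theorem \ref{main}. \qed

\section{Estimates on geodesics near infinity}\label{S3}

\subsection{A general result}

Let $s$ be a smooth function with $|\nabla s|=1$ on an open set. Put $\nu=\nabla s$ and $Q=\nabla^2s$, and let $\mu$ be the least eigenvalue of $Q$ on $\nu^\perp$. We write $\partial_s$ for the derivative along $\nu$. We work on a region $\{s\ge s_0\}$ swept out by integral curves of $\nu$, called rays, starting on $\{s=s_0\}$. Let $k>0$ be a bounded function there, with $k\gtrsim1$ on $\{s=s_0\}$, such that
\begin{equation}\label{G1}
k\lesssim\mu\le|Q|\lesssim k,\qquad|\nabla^j\Rm|\lesssim k^{j+2}\quad(j\ge0),
\end{equation}
and, along each ray,
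\begin{equation}\label{G2}
k(s_1)\exp\Big(-\int_{s_1}^{s_2}\mu\Big)\lesssim k(s_2),\qquad s_1\le s_2 .
\end{equation}

\begin{lemm}\label{transport}
Assume that the covariant derivatives of positive order of the functions $s,f,\psi$ are bounded on $\{s=s_0\}$.

i) $|\nabla^js|\lesssim k^{j-1}$ for all $j\ge1$.

ii) If $|\nabla^j(\partial_sf)|\lesssim k^j$ for all $j\ge0$, then $|\nabla^jf|\lesssim k^{j-1}$ for all $j\ge1$.

iii) If $\partial_s\psi=\Delta s$, then $|\nabla\psi|\lesssim k(1+|\log k|)$.
\end{lemm}

\begin{proof}
We prove i), then ii), by induction on $j$. Let $Y=\nabla^js$ or $Y=\nabla^jf$. Denote by $Q_i$ the action of $Q$ on the $i$-th index, and by $\iota_i$ the contraction of this index with $\nu$. We claim that the bounds at lower orders imply
\begin{equation}\label{Y}
\Big|\nabla_\nu Y+\sum_{i=1}^jQ_iY\Big|\lesssim k^j,\qquad|\iota_iY|\lesssim k^{j-1}.
\end{equation}

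For i) we may take $j\ge3$. Differentiate $\langle\nu,\nu\rangle=1$ $j$ times and commute the derivatives. The terms containing $\nabla^{j+1}s$ or $\nabla^js$ add up to $2(\nabla_\nu Y+\sum Q_iY)$. The others are contractions of
\[
\nabla^a\nu\otimes\nabla^{j-a}\nu\quad(2\le a\le j-2),\qquad\nabla^a\Rm\otimes\nabla^b\nu\otimes\nabla^c\nu\quad(a+b+c=j-2),
\]
and are $O(k^j)$. For ii), differentiate $\langle\nu,\nabla f\rangle=\partial_sf$ instead. The difference between $\nabla_\nu Y+\sum Q_iY$ and $\nabla^j(\partial_sf)$ is a sum of contractions of
\[
\nabla^a\nu\otimes\nabla^{j+1-a}f\quad(2\le a\le j),\qquad\nabla^a\Rm\otimes\nabla^b\nu\otimes\nabla^{c+1}f\quad(a+b+c=j-2),
\]
which are again $O(k^j)$. In both cases, differentiating only $j-1$ times expresses $\iota_iY$ through terms already known to be $O(k^{j-1})$. This proves (\ref{Y}).

Since $Q\nu=0$ and $Q\ge\mu$ on $\nu^\perp$,
\[
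\langle Q_iY,Y\rangle\ge\mu\big(|Y|^2-|\iota_iY|^2\big)\ge\mu|Y|^2-Ck^j|Y| .
\]
Hence $\partial_s|Y|\le-j\mu|Y|+Ck^j$. Put $x(s_1)=\int_{s_1}^s\mu$. By Gronwall's lemma, (\ref{G2}) and $k\lesssim\mu$,
\[
|Y(s)|\lesssim e^{-jx(s_0)}+\int_{s_0}^sk^je^{-jx}ds_1\lesssim k(s)^{j-1}\Big(1+\int_{s_0}^s\mu e^{-x}ds_1\Big)\lesssim k(s)^{j-1}.
\]

For iii), $Y=\nabla\psi$ satisfies $\nabla_\nu Y+QY=\nabla\Delta s=O(k^2)$ and $\langle Y,\nu\rangle=O(k)$. Therefore $\partial_s|Y|\le-\mu|Y|+Ck^2$. Since $k(s_1)e^{-x}\lesssim\min(k(s),e^{-x})$, we get $|Y(s)|\lesssim k(s)+\int_0^\infty\min(k(s),e^{-x})dx$, which is the claim.
\end{proof}

\subsection{Proof of Proposition \ref{geom}}\label{S32}

Along radial lines, $Q=\nabla^2r$ solves the Riccati equation $Q'+Q^2=O(\kappa^2)$. Since $|\kappa'|\lesssim\kappa^2$, the function $C\kappa$ is an upper barrier for $Q$ when $C$ is large. With (\ref{hess}), this gives (\ref{G1}) for $s=r$ and $k=\kappa$. By (\ref{H4}), $\partial_r\log\kappa\ge-\mu-m$, which gives (\ref{G2}). The bounds on $\nabla^jr$ now follow from Lemma \ref{transport}.

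Call $\int\kappa|\dot c|$ the $\kappa$-length of a curve $c$. For a fixed tangent vector $X$ to $S$, (\ref{H1}) and (\ref{H4}) give $\partial_r\log(\kappa|X|)\ge-m$. Thus
\begin{equation}\label{proj}
(\kappa|X|)(r_1,\theta)\le C(\kappa|X|)(r_2,\theta),\qquad R_0\le r_1\le r_2 .
\end{equation}

By (\ref{H2}) and Rauch's theorem, $\exp_z$ is a local diffeomorphism on the ball of radius $c\ell(z)$, for all $z$. So a loop of small $\kappa$-length based at $z$ lifts to a path in $T_z\M$ starting at $0$. Whether this lift is closed does not change under continuous deformation through such loops, because $\exp_z$ is injective near $0$, locally uniformly in $z$.

Suppose that $r(y)$ is large and that the injectivity radius at $y$ is less than $\delta\ell(y)$, with $\delta$ small. By Klingenberg's lemma there is a geodesic loop at $y$ of $\kappa$-length $O(\delta)$. Its lift is a segment, hence not closed. The loop lies in $\{r>R_0\}$, as $\ell(y)\lesssim r(y)$. Replace its radial coordinate by $\min(r,R)$ and let $R$ decrease to $R_0$. By (\ref{proj}) the $\kappa$-length stays $O(\delta)$. The final loop has length $O(\delta)$ and lies in a fixed compact set, so its lift is closed if $\delta$ is small. This is a contradiction. For bounded $r(y)$ the claim follows by compactness. \qed

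\subsection{Outgoing geodesics}

For $r(y)>R_0$, let $\Omega_y(\epsilon)$ be the set of unit vectors at $y$ corresponding to $\Gamma^+(\epsilon)$.

\begin{prop}\label{cone}
If $c_0$ and $\epsilon$ are small, the following holds uniformly in $y$. Suppose that either

a) $\Omega$ is the unit sphere of $T_y\M$ and $s_\infty=c_0\ell(y)$, or

b) $r(y)>R_0$, $\Omega=\Omega_y(\epsilon)$ and $s_\infty=\infty$.

\noindent Then $(s,\omega)\mapsto\exp_y(s\omega)$ is a diffeomorphism from $(0,s_\infty)\times\Omega$ onto an open set $\mathcal O$. On $\mathcal O$, (\ref{G1}) and (\ref{G2}) hold with $k=\kappa+1/s$. Normal Jacobi fields along the rays with $J(0)=0$ satisfy
\begin{equation}\label{Jac}
|J(s)|\gtrsim s|J'(0)| .
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma(s)=\exp_y(s\omega)$. Let $Q$ be the solution on $\dot\gamma^\perp$ of $Q'+Q^2+R_{\dot\gamma}=0$ with $Q\sim1/s$ at $0$, where $R_{\dot\gamma}=\Rm(\cdot,\dot\gamma)\dot\gamma$. For $s\le c_0\ell(y)$, Hessian comparison gives $|Q-1/s|\lesssim\kappa(y)^2s$, and $k\approx1/s$. With Proposition \ref{geom}, this settles a), and b) in this range of $s$. For $s\ge c_0\ell(y)/4$ we have $\ell(\gamma(s))\lesssim s$, hence $k\approx\kappa$.

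\medskip\noindent{\it Step 1: the angle with $\nabla r$.} Let $\omega\in\Omega_y(\epsilon_0)$ with $\epsilon_0$ small. Put $\sigma=(1-\dot r^2)^{1/2}$ and $\Lambda(s)=\int_0^s\kappa$. By (\ref{hess}), $\dot r$ is nondecreasing, so $\dot r\ge1/2$, and $(\sigma^2)'\le-\kappa\sigma^2$. Therefore
\begin{equation}\label{angle}
\sigma\le\sigma(0)e^{-\Lambda/2},\qquad\int_0^\infty\kappa\sigma\,ds\le2\sigma(0).
\end{equation}
By (\ref{H2}) and (\ref{H4}), $(\log\kappa)'\ge-\kappa-m(r)\dot r-C\kappa\sigma$. So $\tilde\kappa=\kappa\exp\int_0^s(m\dot r+C\kappa\sigma)$ satisfies
\begin{equation}\label{ktilde}
\kappa\le\tilde\kappa\le C\kappa,\qquad\tilde\kappa'\ge-\kappa\tilde\kappa .
\end{equation}

\medskip\noindent{\it Step 2: the Riccati equation.} Let $B$ be the restriction of the quadratic form $\nabla^2r$ to $\dot\gamma^\perp$. Then $B\ge\kappa(1-\sigma^2)$. Since $|\dot\gamma-\nabla r|\le2\sigma$, the radial Riccati equation and Proposition \ref{geom} give $B'+B^2+R_{\dot\gamma}=O(\kappa^2\sigma)$. Thus $E=Q-B$ solves
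\[
E'+E^2+BE+EB=O(\kappa^2\sigma).
\]
Let $\eta=\delta\tilde\kappa e^{-\Lambda/4}$, so that $\eta'\ge-\frac54\kappa\eta$. We claim that $E+\eta>0$ as long as $Q$ exists. This is true for small $s$. At a first time where $(E+\eta)X=0$ for a unit vector $X$, we would have
\[
0\ge\langle(E+\eta)'X,X\rangle\ge\kappa\eta\Big(2(1-\epsilon_0^2)-\frac54-C\delta\Big)-C\epsilon_0\kappa^2e^{-\Lambda/2}.
\]
The right hand side is positive if $\epsilon_0\ll\delta\ll1$, which proves the claim. It follows that
\[
\mu\ge\kappa/2,\qquad\mu\ge\kappa-C\kappa e^{-\Lambda/4}.
\]
Also $Q\le Ck$, by the barrier argument of Subsection \ref{S32}, since $|k'|\lesssim k^2$. So $Q$ never blows up, there are no conjugate points, and (\ref{G1}) holds.

Moreover $\int_{s_1}^{s_2}\mu\ge\Lambda(s_2)-\Lambda(s_1)-C$, and $\tilde\kappa e^\Lambda$ is nondecreasing by (\ref{ktilde}). This gives (\ref{G2}) for $s_1\ge c_0\ell(y)$, hence for all $s_1$ by the first paragraph.

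If $|J'(0)|=1$, then $|J|'\ge\mu|J|$ and $k|J|\to1$ as $s\to0$. By (\ref{G2}), $k|J|\gtrsim1$ for all $s$. Hence $|J|'\gtrsim1$, which is (\ref{Jac}).

\medskip\noindent{\it Step 3: injectivity.} We now know that $\exp_y$ is a local diffeomorphism on $\mathcal C=(0,\infty)\times\Omega_y(\epsilon_0)$, where $r-r(y)\le s\le2(r-r(y))$. Suppose that two geodesics $\gamma_1,\gamma_2$ with directions in $\Omega_y(\epsilon)$, $\epsilon\ll\epsilon_0$, meet on $\{r=R_2\}$. Parametrize them by $r$ and call $\tilde\gamma_1,\tilde\gamma_2$ the corresponding rays in $\mathcal C$. Set $R_1=r(y)+c_0\ell(y)/4$. If $R_2\le R_1$, they coincide by Proposition \ref{geom}.

Otherwise, for $R_1\le R\le R_2$, follow $\gamma_1$ from level $R$ to level $R_2$, return along $\gamma_2$, and project this path radially onto $\{r=R\}$. The result is a path $c_R$ from $\gamma_1(R)$ to $\gamma_2(R)$. By (\ref{proj}) and (\ref{angle}), its $\kappa$-length is $O(\epsilon)$.

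Lift $c_R$ to $\mathcal C$, starting at $\tilde\gamma_1(R)$. Along the lift, $s\approx R-r(y)$, and $|\dot\omega|\lesssim|\dot c_R|/s\lesssim\kappa|\dot c_R|$ by (\ref{Jac}). For small $\epsilon$ the lift therefore stays in a compact subset of $\mathcal C$ and exists up to its end. Its endpoint depends continuously on $R$ and lies over $\gamma_2(R)$. At $R=R_1$ it equals $\tilde\gamma_2(R_1)$, because there $s$ is below the injectivity radius. By uniqueness of lifts it equals $\tilde\gamma_2(R)$ for all $R$. As $c_{R_2}$ is constant, $\tilde\gamma_1(R_2)=\tilde\gamma_2(R_2)$.
\end{proof}

\section{A long time parametrix and dispersion estimates}\label{S4}

This section proves Proposition \ref{disp}. By taking adjoints we may assume $t>0$. Complex conjugation exchanges $\Gamma^+$ and $\Gamma^-$, so in case b) we consider only $\Gamma^+$. Put $t=hT$. The kernel of $Ae^{it\Delta}A^*$ at $(x,y)$ is $(Au_y(T))(x)$, where
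\[
u_y(T)=e^{iTh\Delta}A^*\delta_y .
\]
By (P1) it is enough to prove, for every $M$ and uniformly in $y$, that
\begin{equation}\label{goal}
u_y(T)=O_{L^\infty}\big((hT)^{-n/2}\big)+O_{L^2}(h^M),\qquad0<T\le h^{-N-1},
\end{equation}
with the further restriction $T\le c\ell(y)$ in case a). We may assume that $a(y,\cdot)$ is not identically zero, and we use the polar coordinates $(s,\omega)$ of Proposition \ref{cone}. Fix an interval $\mathcal V=(v_-,v_+)\Subset(0,\infty)$ containing the closure of the range of $2|\xi|$ on $\supp a$, and take $c=c_0/v_+$.

\subsection{Short times}

\begin{lemm}\label{short}
For $T_0>0$ small enough, (\ref{goal}) holds when $T\le T_0$. Moreover
\[
u_y(T_0)=h^{-n/2}e^{is^2/4hT_0}\,b+O_{L^2}(h^\infty),
\]
where $b$ is bounded in $C^\infty$ and supported in $\{\exp_y(2T_0\xi^\sharp):(y,\xi)\in\supp a\}$.
\end{lemm}

\begin{proof}
This is the usual WKB construction \cite{BGT}, which is uniform in $y$ by bounded geometry. Modulo $O(h^\infty)$, we may cut $A^*\delta_y$ off to a small fixed ball around $y$. Then $u_y(T)$ is, modulo $O_{L^2}(h^\infty)$, a sum of a bounded number of integrals
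\[
(2\pi h)^{-n}\int e^{i(\phi(T,x,\xi)-y\cdot\xi)/h}\,\tilde a(T,x,\xi)\,d\xi .
\]
Here $\partial_T\phi+|d_x\phi|^2=0$ and $\phi(0)=x\cdot\xi$. The amplitude is bounded in $C_0^\infty$ and supported where $(y,\xi)\in\supp a$. The Hessian of the phase in $\xi$ is $-2T(G^{-1}(x)+O(T))$. The phase is stationary exactly when $x=\exp_y(2T\xi^\sharp)$, and its critical value is $s^2/4T$. Stationary phase gives both claims for $T\ge h$. For $T\le h$ the trivial bound $h^{-n}$ suffices.
\end{proof}

We fix such a $T_0$ with $2v_+T_0<c_0\inf\ell$, and set $s_0=v_-T_0/2$. Lemma \ref{transport} then applies on $\mathcal O\cap\{s\ge s_0\}$, uniformly in $y$.

\subsection{The transport equations}

Write the Riemannian measure as $e^\psi ds\,d\omega$, so that $\partial_s\psi=\Delta s$. By (\ref{G1}), (\ref{Jac}) and Lemma \ref{transport} iii), for $s_0\le s\lesssim h^{-N-1}$,
\begin{equation}\label{psi}
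\Delta s\approx k,\qquad e^\psi\gtrsim s^{n-1},\qquad|\nabla\psi|\lesssim k|\log h| .
\end{equation}

We look for approximate solutions
\[
U(T,x)=T^{-1/2}\exp\Big(\frac{is^2}{4hT}+F(v,x)\Big),\qquad v=s/T\in\mathcal V .
\]
In the variables $(v,x)$, the covariant derivative at fixed $T$ is $D=\nabla+\frac vs\,\nu\otimes\partial_v$, and $\partial_T+\frac sT\partial_s$ becomes $v\partial_s$. A direct computation gives
\begin{equation}\label{eqF}
(\partial_T-ih\Delta)U=\Big(v\,\partial_s\big(F+\tfrac12\psi\big)-ih\big(\operatorname{tr}D^2F+DF\cdot DF\big)\Big)U,
\end{equation}
where the dot is bilinear. Given $f(v,\omega)$, bounded in $C^\infty(\mathcal V\times\Omega)$, and an integer $K$, set $F=\sum_{j=0}^Kh^jF_j$, where $F_0=f-\psi/2$ and, for $j\ge1$,
\begin{equation}\label{Fj}
v\,\partial_sF_j=i\Big(\operatorname{tr}D^2F_{j-1}+\sum_{l+l'=j-1}DF_l\cdot DF_{l'}\Big),\qquad F_j|_{s=vT_0}=0 .
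\end{equation}
Denote the resulting function by $U_f$.

\begin{lemm}\label{classes}
For $v\in\mathcal V$ and $s\ge s_0$ we have $|DF|\lesssim1$, $|D^2F|\lesssim k$ and
\begin{equation}\label{residual}
|(\partial_T-ih\Delta)U_f|\lesssim h^{K+1}|U_f| .
\end{equation}
\end{lemm}

\begin{proof}
Let $\mathcal B$ be the algebra of tensors $Y(v,x)$ with $|\partial_v^i\nabla^jY|\lesssim k^j$ for all $i,j$. By Lemma \ref{transport} i), it contains $\nu$ and $\Delta s$. As $1/s\le k$, we also have $|\nabla^j(1/s)|\lesssim k^j/s$.

Let $g$ be bounded in $C^\infty$ near $s=s_0$, with $\partial_sg\in\mathcal B$. Then $|\partial_v^ig|\lesssim s$, and $\nabla g\in\mathcal B$ by Lemma \ref{transport} ii) applied to each $\partial_v^ig$. Hence $g/s\in\mathcal B$ by Leibniz' rule. It follows that $Dg$ and $D^2g$ belong to $\mathcal B$, and that $|D^2g|\lesssim k$.

This applies to $F_0$, and then inductively to each $F_j$, since the right hand side of (\ref{Fj}) lies in $\mathcal B$. In (\ref{eqF}) the terms of order at most $K$ in $h$ cancel, and the other coefficients are bounded.
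\end{proof}

The function $F$ itself need not be bounded. The next lemma controls $U_f$ nevertheless.

\begin{lemm}\label{size}
Let $K\ge N+1$ and let $Z$ be a closed subset of $\mathcal V\times\Omega$ at a fixed positive distance from its boundary. For small $h$ and for $T\ge T_0$ in the range of (\ref{goal}), we have on $Z_T=\{(s/T,\omega)\in Z\}$
\[
\|U_f(T)\|_{L^2(Z_T)}\lesssim1,\qquad\|U_f(T)\|_{L^\infty(Z_T)}\lesssim T^{-n/2}.
\]
\end{lemm}

\begin{proof}
By (\ref{residual}), the density $|U_f|^2$ satisfies
\begin{equation}\label{cont}
\partial_T|U_f|^2+\operatorname{div}(|U_f|^2X)=O(h^{K+1})|U_f|^2,\qquad X=v\nu+2hD\operatorname{Im}F .
\end{equation}
By Lemma \ref{classes}, $X=v\nu+O(h)$ and $\operatorname{div}X=T^{-1}+v\Delta s+O(hk)$.

Along a trajectory of $X$, the function $s$ increases, $|\dot v|\lesssim h/T$, and $|\dot\omega|\lesssim h/T$ by (\ref{Jac}). So $(v,\omega)$ moves by $O(h|\log h|)$ in total. Trajectories ending in $Z_T$ can therefore be followed back to time $T_0$ inside the domain of $U_f$. At that time $U_f$ is bounded on a set of bounded volume. By (\ref{cont}), the mass carried by the flow changes by a factor $\exp O(h^{K+1}T)=O(1)$. This is the $L^2$ bound.

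Along the same trajectories, (\ref{cont}) and (\ref{psi}) give
\[
\frac d{dT}\log(T|U_f|^2)=-v\Delta s+O(hk)+O(h^{K+1}),\qquad\frac{d\psi}{dT}=v\Delta s+O(hk|\log h|).
\]
As $v\Delta s\approx k$, the first derivative is at most $-(1-Ch|\log h|)\frac{d\psi}{dT}+Ch^{K+1}$. Integrating from $T_0$, we obtain
\begin{equation}\label{point}
T|U_f|^2\lesssim e^{-(1-Ch|\log h|)\psi}\lesssim s^{-(n-1)(1-Ch|\log h|)}\lesssim T^{-(n-1)} .
\end{equation}
The last step uses $s\approx T\le h^{-N-1}$ and $h|\log h|^2\lesssim1$.
\end{proof}

\subsection{Proof of Proposition \ref{disp}}

Write the amplitude of Lemma \ref{short} as $b=T_0^{-1/2}e^{-\psi/2}\,b_0(s/T_0,\omega)$. Then $b_0$ is bounded in $C^\infty$, and $Z=\supp b_0$ is as in Lemma \ref{size}. Choose a constant $C_*\ge1+2\sup|b_0|$ and set
\[
u_{\rm app}=h^{-n/2}\big(U_{\log(C_*+b_0)}-U_{\log C_*}\big).
\]
The equations (\ref{Fj}) are local in $(v,\omega)$, so the two terms agree outside $Z_T$. Thus $u_{\rm app}(T)$ has compact support in $\mathcal O$, and extends by zero to a smooth function on $\M$. At $T=T_0$ it equals $u_y(T_0)$ modulo $O_{L^2}(h^\infty)$. By (\ref{residual}) and Lemma \ref{size},
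\[
\|u_{\rm app}(T)\|_{L^\infty}\lesssim(hT)^{-n/2},\qquad\|(\partial_T-ih\Delta)u_{\rm app}(T)\|\lesssim h^{K+1-n/2}.
\]
Duhamel's formula gives $\|u_y(T)-u_{\rm app}(T)\|\lesssim h^{K-N-n/2}$. As $K$ is arbitrary, (\ref{goal}) follows.

Finally, suppose $\inf\kappa>0$ and $\alpha\ge n/2$. For $t\le1$ we have $t^{-n/2}\le t^{-\alpha}$. Larger times occur only in case b). There $\psi\ge c's-C$ by (\ref{psi}), with $c'>0$. The first inequality in (\ref{point}) then bounds the kernel by $Ch^{-n/2}e^{-c''t/h}+O(h^\infty)$, which is $O(t^{-\alpha})$ for $1\le t\le h^{-N}$. \qed

\section{Smoothing estimates in intermediate areas}\label{S5}

We prove Proposition \ref{smooth}, with $\|u_0\|=1$. We first show by induction on $j$ that, for every $\delta$, every $b\in\Sy$ supported in $\Gamma_{\rm int}(\delta)$ and every interval $I$,
\begin{equation}\label{induc}
\int_I\|\kappa^{1/2}\Op(b)u\|^2dt\lesssim h+h^j|I| .
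\end{equation}
This is clear for $j=0$. Given a small $\delta$, consider
\[
a=\zeta(r)\,\vartheta(\rho)\,\beta_2(|\xi|^2)\in\Sy,
\]
with the following choices.
\begin{itemize}
\item $\zeta$ is nondecreasing, vanishes for $r\le R_0+\delta/2$, is constant for $r\ge2/\delta$, and has $\zeta'>0$ in between.
\item $\vartheta$ is odd and nondecreasing, constant near $\pm1$, with $\vartheta'>0$ on $[-1+\delta,1-\delta]$.
\item $\beta_2\in C_0^\infty(0,\infty)$ is nonnegative and equals $1$ near $[\delta^2,\delta^{-2}]\cup\supp\beta_1$.
\end{itemize}
Then
\[
Ha=2|\xi|\beta_2\Big(\zeta'\rho\,\vartheta(\rho)+\zeta\,\vartheta'(\rho)\,\frac{\nabla^2r(\xi,\xi)}{|\xi|^2}\Big).
\]
By (\ref{hess}), $Ha\ge0$ everywhere and $Ha\gtrsim\kappa$ on $\Gamma_{\rm int}(\delta)$. Hence $Ha\ge c\kappa|b|^2$. Also $Ha$ is supported in $\Gamma_{\rm int}(\delta')$ for some $\delta'<\delta$.

The reason for this choice is that $a$ is locally constant outside $\Gamma_{\rm int}(\delta')$ at energies near $\supp\beta_1$. By (P2) and (P4) we therefore have
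\[
h\frac d{dt}\langle\Op(a)u,u\rangle=\langle\Op(Ha+h\kappa^2c_3)u,u\rangle+O(h^\infty),
\]
with $c_3\in\Sy$ supported in $\Gamma_{\rm int}(\delta')$. Take $\tilde b\in\Sy$ equal to $1$ near this set and supported in some $\Gamma_{\rm int}(\delta'')$. On the right hand side we may replace $u$ by $\Op(\tilde b)u$, at the cost of $O(h^\infty)$. Applying (P3) to $\kappa^{-1}Ha-c|b|^2$, and using (P1) and (P2), we get
\[
c\|\kappa^{1/2}\Op(b)u\|^2\le h\frac d{dt}\operatorname{Re}\langle\Op(a)u,u\rangle+Ch\|\kappa^{1/2}\Op(\tilde b)u\|^2+O(h^\infty).
\]
Integrate over $I$. Then (\ref{induc}) for $\tilde b$ at order $j$ gives (\ref{induc}) for $b$ at order $j+1$. Taking $j=N+1$ proves the proposition for these symbols.

It remains to treat $b$ supported in a compact subset of $T^*(\M\setminus\mathcal T)\setminus0$. The geodesic through each point of this set enters $\{r>R_0\}$, in the future or in the past. After a finite partition of $b$, we may assume that $\Phi^T(\supp b)\subset\{r>R_0\}$ for some fixed $T\in\Ra$. By (P5),
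\[
\|\Op(b)u(t)\|\lesssim\|\Op(\tilde b)u(t+hT)\|+O(h^\infty),
\]
with $\tilde b$ compactly supported in some $\Gamma_{\rm int}(\delta)$. Since $\kappa\approx1$ on compact sets, the first case concludes the proof. \qed

\section{Proof of Theorem \ref{sharp}}\label{S6}

\subsection{Longer times}

We use a construction of von Neumann--Wigner type \cite{NW}. Let $\M=\Ra_x\times S$ with $G=dx^2+w(x)^2g$, and put $\gamma_n=(n-1)/2$. We define $w$ by requiring that $W=w^{\gamma_n}$ solve
\[
W''=(\gamma_n^2+V)W,\qquad W(0)=1,\quad W'(0)=0 .
\]
Here $V$ will be even, with $|V|\le\gamma_n^2/2$, and will tend to $0$ at infinity with all its derivatives. The Riccati equation for $W'/W$ then shows that $w'/w-1$ tends to $0$ as $x\to+\infty$, with all its derivatives. So the two ends are expanding with $\kappa=1/2$, and the curvature tends to $-1$. On functions of $x$, multiplication by $W$ conjugates $-\Delta$ to $-\partial_x^2+\gamma_n^2+V$.

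Start with $V=0$ on $[0,R_1]$, $R_1=1$. Suppose $V$ is defined on $[0,R_j]$ and vanishes near $R_j$. Let $f$ be the even solution of $-f''+Vf=\lambda^2f$ with $f(0)=1$. As $\lambda\to\infty$, we have $(f,f'/\lambda)=(\cos\lambda x,-\sin\lambda x)+o(1)$ on $[0,R_j]$. Near $R_j$, therefore, $f=A\sin(\lambda x+\varphi)$ with $A\to1$.

Put $\varepsilon=T(\lambda)^{-1/j}$, which is $O(\lambda^{-\infty})$, and $R_{j+1}=R_j+\varepsilon^{-2}+4$. Take $0\le\zeta\le1$, supported in $(R_j,R_{j+1}-2)$ and equal to $1$ on $[R_j+1,R_{j+1}-3]$, with derivatives bounded independently of $\lambda$. On $[R_j,R_{j+1}]$ define
\begin{gather*}
z(x)=\int_{R_j}^x\zeta(x')\sin^2(\lambda x'+\varphi)\,dx',\qquad f=Ae^{-\varepsilon z}\sin(\lambda x+\varphi),\\
V=\varepsilon^2z'^2-\varepsilon z''-\varepsilon\lambda\zeta\sin(2\lambda x+2\varphi).
\end{gather*}
The equation for $f$ still holds. The $C^j$ norm of this piece of $V$ is $O(\varepsilon\lambda^{j+1})$, so it is less than $2^{-j}\gamma_n^2$ for large $\lambda$. Also $z\ge(x-R_j)/3-C$.

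Cut $f$ off smoothly on $R_{j+1}-1\le|x|\le R_{j+1}$, divide by $W$, and call the result $f_j$. Fixing $\lambda=\lambda_j$ large enough, we obtain
\[
\|f_j\|^2\lesssim\varepsilon_j^{-1},\qquad\|(\Delta+E_j)f_j\|\le e^{-1/(4\varepsilon_j)}\le\frac1{jT(\lambda_j)},\qquad E_j=\lambda_j^2+\gamma_n^2 .
\]
Later steps do not affect these bounds, since $f_j$ is supported in $|x|\le R_{j+1}$. By the spectral theorem and Duhamel's formula, $e^{it\Delta}\Pi_{\lambda_j}f_j=e^{-itE_j}f_j+o(1)$ in $L^2$, uniformly for $0\le t\le T(\lambda_j)=\varepsilon_j^{-j}$.

On a fixed shell $\{R<x<R+1\}$ outside $\supp\chi$, the $L^2$ norm of $f_j$ is bounded from below. By H\"older's inequality, so is the $L^q$ norm of the solution. The estimate up to time $T(\lambda_j)$ would thus give $\varepsilon_j^{-j/p}\lesssim\varepsilon_j^{-1/2}$, which is false as $j\to\infty$. \qed

\subsection{Faster growth}

On $X=\Ra_x\times\Ra^{n-1}_z$ consider the metric $dx^2+e^{8x+2\phi(x,z)}dz^2$, where $\phi=\phi_1(x)\phi_2(z)\in C_0^\infty$. We take $\phi_1'\ge-2$, $0\le\phi_2\le1$, and $\phi=-2x$ on a large box $\{|x|\le L,\ |z|\le L\}$. This is a compact perturbation of hyperbolic space of curvature $-16$, so the essential spectrum of $-\Delta_X$ starts at $4(n-1)^2$. As $L\to\infty$ the boxes exhaust hyperbolic space of curvature $-4$, whose spectrum starts at $(n-1)^2$. For large $L$, the min-max principle therefore gives a normalized eigenfunction, $-\Delta_Xf=Ef$.

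Let $\M=\Ra\times\mathbb T^{n-1}$, with two identical ends
\[
G=dr^2+w(r)^2\exp\Big(2\sum_{j\gg1}\phi\big(\kappa_j(r-j),\kappa_jw(j)\theta\big)\Big)d\theta^2,\qquad w=\exp\Big(4\int\kappa\Big),\quad\kappa_j=\kappa(j).
\]
The terms of the sum have disjoint supports. By the assumption on $\kappa$, $\kappa(j+x/\kappa_j)/\kappa_j\to1$ in $C^\infty_{\rm loc}$. Hence, in the coordinates $x=\kappa_j(r-j)$, $z=\kappa_jw(j)\theta$, the metrics $G_j=\kappa_j^2G$ converge in $C^\infty_{\rm loc}$ to that of $X$. This gives (\ref{H2}) on the perturbed regions; elsewhere $G$ is a warped product with flat fibers and (\ref{H2}) is immediate. The principal curvatures are at least $4\kappa-2\kappa_j\ge\kappa$ on the $j$-th region and equal $4\kappa$ elsewhere. Finally $\kappa'+\kappa^2\ge0$ for large $r$.

Suppose (\ref{local}) holds. By scaling, it holds for $G_j$ on $[0,\kappa_j^2]$ with the same constant. Fix $f_*\in C_0^\infty(X)$ with $\langle f,f_*\rangle=1$. For small $\delta$, choose $f_\delta\in C_0^\infty(X)$ with $\|f_\delta-f\|+\|(\Delta_X+E)f_\delta\|<\delta$. For large $j$ these functions can be viewed on $(\M,G_j)$, outside $\supp\chi$, and $\|(\Delta_{G_j}+E)f_\delta\|\le2\delta$. Hence $|\langle e^{it\Delta_{G_j}}f_\delta,f_*\rangle|\ge1/2$ for $0\le t\le c/\delta$, with $c$ independent of $\delta$. By H\"older's inequality, the estimate implies $\delta^{-1/p}\lesssim1$. This is false for small $\delta$. \qed

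\subsection{Slower growth and degenerate convexity}

Let $\gamma:[0,T]\to\M\setminus\supp\chi$ be a unit speed geodesic. In a parallel orthonormal frame, let $Z$ be a complex $n\times n$ solution of $Z''+R_{\dot\gamma}Z=0$ such that $Z^tZ'$ is symmetric and $Z^*Z'-Z'^*Z=2i\,{\rm Id}$. The Gaussian beam construction \cite{Ra,PU} provides functions $f_h(s)$, supported near $\gamma(s)$, such that as $h\to0$, uniformly on $[0,T]$,
\[
\|f_h(s)\|\to1,\qquad\|e^{ish\Delta/2}f_h(0)-f_h(s)\|\to0 .
\]
In normal coordinates $z$ at $\gamma(s)$ they satisfy
\[
|f_h(s)|\le(\pi h)^{-n/4}|\det Z|^{-1/2}e^{-|Z^{-1}z|^2/2h}.
\]
Pairing the solution with $f_h(s)$ shows that, for small $h$, its $L^q$ norm near $\gamma(s)$ is at least $c_{n,q}(h^{n/2}|\det Z|)^{\frac1q-\frac12}$. By (\ref{adm}), the estimate (\ref{local}) thus implies
\begin{equation}\label{beam}
\int_0^T|\det Z(s)|^{-2/n}ds\le C,
\end{equation}
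with $C$ independent of $\gamma$, $T$ and $Z$. This condition is invariant under constant rescalings of the metric and passes to $C^\infty_{\rm loc}$ limits.

For $w=r^a$, the metrics $w(R)^{-2}G$ around $r=R$ converge to the cylinder $\Ra\times\mathbb S^{n-1}$ as $R\to\infty$. In the second example of iii), rescaled open pieces of this cylinder occur arbitrarily far out. In both cases (\ref{beam}) would hold along an equator of the cylinder. There $R_{\dot\gamma}={\rm diag}(0,0,1,\dots,1)$, and we can take
\[
Z={\rm diag}\big(T^{1/2}+isT^{-1/2},\ T^{1/2}+isT^{-1/2},\ e^{is},\dots,e^{is}\big).
\]
Then $|\det Z|\le2T$, and (\ref{beam}) gives $T^{1-2/n}\lesssim1$ for all $T$. This is false for $n\ge3$. \qed

\end{document}
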